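\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\supp}{{\rm supp}\,}
\renewcommand{\div}{{\rm div}\,}
\renewcommand{\o}{\omega}
\renewcommand{\d}{\partial}

\begin{document}

\title{\textsc{Geometric blow-up criteria for 2-D density-dependent Euler flows:
improvements and sharpness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We study the breakdown of regular solutions to the incompressible Euler equations with
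variable density in the plane. Fanelli showed that it is governed by $\d_Xu$, the derivative
of the velocity along $X=\nabla^\perp\rho$. We prove that, at a finite blow-up time $T^*$,
neither $(T^*-t)^{1/2}\|\d_Xu\|_Y$ nor $(1+\|u\|_{L^\infty})\|\nabla\rho\|_Y$ is integrable
in time, where $Y=L^\infty$ at subcritical regularity and $Y=B^0_{\infty,1}$ at critical
regularity. We then show that the change of norm in the critical case is necessary: there are
critical solutions which blow up while $\d_Xu$, $\nabla\rho$ and the vorticity stay bounded
in $L^\infty\cap B^0_{\infty,\sigma}$, for any prescribed $\sigma>1$. In particular, the
Beale-Kato-Majda criterion fails for this system in $B^{1+2/p}_{p,1}$, for all
$p\in[2,+\infty]$.}

\paragraph*{\small 2020 Mathematics Subject Classification:}
{\footnotesize 35Q31 (primary); 35B44, 35B60, 76B70 (secondary).}
\paragraph*{\small Keywords:}
{\footnotesize non-homogeneous Euler equations; continuation criteria; critical Besov spaces;
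finite-time blow-up.}

\section{Introduction}

An ideal incompressible fluid with density $\rho$, velocity $u$ and pressure $\Pi$ obeys the
\emph{non-homogeneous Euler system}
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\d_t\rho+u\cdot\nabla\rho=0\\[.5ex]
\rho\,(\d_tu+u\cdot\nabla u)+\nabla\Pi=0\\[.5ex]
\div u=0\,,
\end{array}\right.
\qquad\qquad(\rho,u)_{|t=0}=(\rho_0,u_0)\,.
\end{equation}
We work in $\R^2$, and we set $\o:=\curl u$, $X:=\nabla^\perp\rho$ and
$\d_Xu:=X\cdot\nabla u$. Our aim is to determine which norms of $\d_Xu$ and of $\nabla\rho$
detect the formation of a singularity.

\subsection{Review of the well-posedness theory}

The following hypotheses are in force throughout.
\begin{itemize}
\item[\bf(A1)] $p\in[2,+\infty]$, $r\in[1,+\infty]$, and either $s>1+2/p$
(\emph{subcritical case}), or $s=1+2/p$ and $r=1$ (\emph{critical case}).
\item[\bf(A2)] $\div u_0=0$ and $0<\rho_*\le\rho_0\le\rho^*<+\infty$.
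\item[\bf(A3)] $u_0\in L^2\cap B^s_{p,r}$ and $\nabla\rho_0\in B^{s-1}_{p,r}$.
\end{itemize}
The local theory is due to Danchin \cite{D} and Danchin and Fanelli \cite{DF}. The pressure
was removed from the continuation condition by Bae, Lee and Shin \cite{BLS}. We use the
version in \cite[Proposition 4.1 and Lemma 4.2]{BF}, which is recalled in \cite{F}.

\begin{thm}\label{th:local}
Under {\bf(A1)}--{\bf(A3)}, system \eqref{eq:E} has a unique maximal solution, defined on an
interval $[0,T^*[\,$, such that $\rho_*\le\rho\le\rho^*$, $u\in C^1(L^2)$,
$\nabla\Pi\in C(L^2)$, and $(\nabla\rho,u,\nabla\Pi)$ is weakly continuous in time (strongly
if $r<+\infty$) with values in $B^{s-1}_{p,r}\times B^s_{p,r}\times B^s_{p,r}$. If
$T^*<+\infty$, then $\int_0^{T^*}\|\nabla u\|_{L^\infty}\dd t=+\infty$.
\end{thm}

\subsection{Motivations: earlier criteria and singular solutions}

The closest work to ours is Fanelli's paper \cite{F}. Under the additional hypothesis that
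$\nabla u_0\in L^{p_0}$ for some $p_0\in\,]2,+\infty[\,$, its main theorem states that
$T^*<+\infty$ implies
\begin{equation}\label{eq:F}
\int_0^{T^*}\!\|\d_Xu\|_{L^\infty}\dd t=+\infty\ \ \mbox{(subcritical)},\qquad
\limsup_{t\to T^*}\|\d_Xu\|_{B^0_{\infty,1}}=+\infty\ \ \mbox{(critical)}.
\end{equation}
The same quantity drives the Yudovich theory of \cite{F2}. It is natural to ask whether the
first condition in \eqref{eq:F} holds in the whole range {\bf(A1)}. It is also pointed out in
\cite{F} that no analogue of the Beale-Kato-Majda criterion \cite{BKM} is known for
\eqref{eq:E}. Pan \cite{P} has since given a conditional criterion of that type, involving
$\curl(\rho u)$, in a subcritical Sobolev setting.

On the side of singularities, C\'ordoba, La\'in-Sanclemente and Mart\'inez-Zoroa \cite{CLM}
proved vorticity blow-up for \eqref{eq:E} with an external force, and the preprint \cite{S}
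announces blow-up of smooth solutions. For the homogeneous Euler equations in $\R^3$, Yang
\cite{Y} constructed solutions of critical regularity which break down with bounded vorticity.

\subsection{Main results}

Define $Y:=L^\infty$ in the subcritical case and $Y:=B^0_{\infty,1}$ in the critical case.

\begin{thm}\label{th:crit}
Assume {\bf(A1)}--{\bf(A3)}. If $T^*<+\infty$, then
\begin{align}
&\int_0^{T^*}\big(1+\|u(t)\|_{L^\infty}\big)\,\|\nabla\rho(t)\|_Y\dd t=+\infty\,,
\label{eq:c1}\\
&\int_0^{T^*}(T^*-t)^{1/2}\,\|\d_Xu(t)\|_Y\dd t=+\infty\,.\label{eq:c2}
\end{align}
\end{thm}

\begin{rmk}
Property \eqref{eq:c2} strengthens both parts of \eqref{eq:F}, and needs no extra hypothesis
on $\nabla u_0$. It gives $\limsup_{t\to T^*}(T^*-t)^\gamma\|\d_Xu\|_Y=+\infty$ for every
$\gamma<3/2$. For $Y=L^\infty$, the integral in \eqref{eq:c2} is invariant under the
energy-preserving scaling
$(\rho,u)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x)$. Criterion \eqref{eq:c1} contains no
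derivative of $u$. It is a counterpart of the criterion of Chae and Nam \cite{CN} for the
Boussinesq system.
\end{rmk}

Our second result shows that the space $Y$ cannot be enlarged to $L^\infty$, nor to any
$B^0_{\infty,\sigma}$ with $\sigma>1$, in the critical case.

\begin{thm}\label{th:ex}
Let $\veps>0$, $1<\sigma<+\infty$ and $\mc Z:=L^\infty\cap B^0_{\infty,\sigma}$. There is a
datum satisfying {\bf(A2)}, with $u_0\in H^\infty$ and $\|\rho_0-1\|_{B^2_{2,1}}\le\veps$,
which has the following property. For every $p\in[2,+\infty]$, the corresponding solution of
critical regularity $B^{1+2/p}_{p,1}$ has a finite lifespan $T^*$, and
\[
\sup_{t<T^*}\big(\|\d_Xu(t)\|_{\mc Z}+\|\nabla\rho(t)\|_{\mc Z}\big)\le\veps\,,\qquad
\sup_{t<T^*}\big(\|u(t)\|_{L^\infty}+\|\o(t)\|_{\mc Z}\big)<+\infty\,.
\]
\end{thm}

\begin{rmk}
Hence, within {\bf(A1)}, the condition $\d_Xu\in L^1_T(L^\infty)$ is a continuation criterion
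\emph{if and only if} the indices are subcritical. At critical regularity the
Beale-Kato-Majda criterion is false, whether it is stated for $\o$ or for $\curl(\rho u)$,
and it remains false if one also assumes that $\nabla\rho$ is bounded.
\end{rmk}

\begin{rmk}
We do not settle whether the vorticity alone controls blow-up at subcritical regularity.
Nor do we know whether the factor $1+\|u\|_{L^\infty}$ in \eqref{eq:c1} can be dropped, or
whether the exponent $1/2$ in \eqref{eq:c2} is the best possible.
\end{rmk}

\subsection{Ideas of the proof}

For Theorem \ref{th:crit} we use the equations for $X$ and $\eta:=\curl(\rho u)$, as in
\cite{F}, together with the equation for $\o$. The main point is that, if the integral in
\eqref{eq:c1} is finite, then $\rho$, $u$ and $\nabla\Pi$ stay H\"older continuous. They are
therefore multipliers of $B^0_{\infty,1}$, and all the remaining estimates are linear up to a
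logarithm.

For Theorem \ref{th:ex} we superpose many weak layers of density, at widely separated scales,
around one particle. Each layer is strained by the larger ones and strains the smaller ones.
This leads to a scalar model for the accumulated strain $V$. Reductions of this kind go back
to Kiselev and \v Sver\'ak \cite{KS} and Elgindi \cite{E}, and cascades of separated layers
to C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. Splitting a layer into many weak ones,
so as to keep $L^\infty$ norms bounded, is also the device of \cite{Y}. The production of
vorticity by cyclic deformation of density layers appears in \cite{CLM}.

The specific difficulty here is that $\nabla\rho$ must stay bounded, so that the background
stratification cannot be used for amplification. We treat the model as a control problem.
A large excursion of $V$ creates exponentially large vorticity in all the smaller layers.
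When $V$ comes back down, this vorticity drives a higher and faster excursion, at an
exponentially small cost in the initial density.

\subsection*{Organisation of the paper}
Section \ref{s:tools} gathers the tools, and Section \ref{s:crit} proves Theorem
\ref{th:crit}. Section \ref{s:layers} derives the scalar model from \eqref{eq:E}. Section
\ref{s:model} analyses it and proves Theorem \ref{th:ex}.

\subsection*{Notation}
We write $\nabla^\perp=(-\d_2,\d_1)$, $D_t=\d_t+u\cdot\nabla$, $e_2=(0,1)$ and
$H^\infty=\bigcap_jH^j$. The $\Delta_j$, $j\ge-1$, are the dyadic blocks of \cite{BCD}, and
$A\lesssim B$ stands for $A\le CB$.

\section{Tools}\label{s:tools}

\subsection{Functional inequalities}

Let $u\in L^2(\R^2)$ be divergence-free, with vorticity $\o$, and let $0<\beta<1$. The
following estimates are classical (see \cite[Chapters 2 and 7]{BCD}):
\begin{gather}
\|u\|_{L^\infty}^2\lesssim\|u\|_{L^2}\|\o\|_{L^\infty}\,,\qquad
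\|\nabla u\|_{L^\infty}\lesssim\|u\|_{L^2}+\|\o\|_{B^0_{\infty,1}}\,,\label{t:1}\\
\begin{gathered}
\|\nabla u\|_{C^\beta}\lesssim\|u\|_{L^2}+\|\o\|_{C^\beta}\,,\\
\|\nabla u\|_{L^\infty}\lesssim\big(1+\|u\|_{L^2}+\|\o\|_{L^\infty}\big)
\log\big(e+\|\o\|_{C^\beta}\big)\,.
\end{gathered}\label{t:2}
\end{gather}
Local Calder\'on-Zygmund estimates and Morrey's inequality give
\begin{equation}\label{t:3}
\|u\|_{C^{2/3}}+\sup_x\|\nabla u\|_{L^6(B(x,2))}\lesssim\|u\|_{L^2}+\|\o\|_{L^6+L^\infty}\,,
\end{equation}
and Bony's decomposition gives
\begin{equation}\label{t:4}
\|fh\|_{B^0_{\infty,1}}\lesssim\|f\|_{C^\beta}\,\|h\|_{B^0_{\infty,1}}\,.
\end{equation}

\begin{lemma}\label{l:w}
If moreover $u\in W^{1,\infty}$, then
$\|u\cdot\nabla u\|_{L^q}\le C_q\|u\,\o\|_{L^q}$ for $2\le q<+\infty$.
\end{lemma}

\begin{proof}
Put $w=u^1+iu^2$. Then $(\d_1-i\d_2)w=i\o$, so $(\d_1-i\d_2)(w^2)=2iw\o$. Since
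$w^2\in W^{1,q}$, Calder\'on-Zygmund theory yields
$\|\nabla(w^2)\|_{L^q}\le C_q\|w\o\|_{L^q}$. Finally, $|\nabla(w^2)|=2|u||\nabla u|$.
\end{proof}

\subsection{Elliptic and transport estimates}

\begin{prop}\label{p:ell}
Let $a$ be Lipschitz and lie between two positive constants. Let $\nabla P,F\in L^2$ satisfy
$\div(a\nabla P)=\div F$. Then
\[
\|\nabla P\|_{L^2\cap L^6}\le C_1\|F\|_{L^2\cap L^6}\,,\qquad
\|\nabla P\|_{C^{1/3}}\le C_2\Big(\|F\|_{L^2}+\sup_x\|\div F\|_{L^3(B(x,2))}\Big).
\]
Apart from the bounds on $a$, the constant $C_1$ depends only on a modulus of continuity of
$a$, and $C_2$ only on $\|a\|_{C^{1/3}}$.
\end{prop}

\begin{proof}
The $L^2$ bound is the energy estimate. We use the interior $L^q$ and Schauder estimates of
\cite[Chapters 7 and 5]{GM}. The former bounds $\|\nabla P\|_{L^6(B(x,1))}$ by
$\|F\|_{L^6(B(x,2))}+\|\nabla P\|_{L^2(B(x,2))}$, and we take the $\ell^6$ norm over
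$x\in\mathbb Z^2$. For the latter, write $\div F$ on $B(x,2)$ as the divergence of a field in
$W^{1,3}\subset C^{1/3}$.
\end{proof}

Let $D_tf=h$, where $\div u=0$, and put
$\Lambda(t):=1+\int_0^t\|\nabla u\|_{L^\infty}$. Then
\begin{align}
\|f(t)\|_{C^\beta}&\le\|f(0)\|_{C^\beta}
+C\int_0^t\big(\|\nabla u\|_{L^\infty}\|f\|_{C^\beta}+\|h\|_{C^\beta}\big)\,,\label{t:5}\\
\|f(t)\|_{B^0_{\infty,1}}&\le C\Lambda(t)\Big(\|f(0)\|_{B^0_{\infty,1}}
+\int_0^t\|h\|_{B^0_{\infty,1}}\Big)\,.\label{t:6}
\end{align}
The second estimate is due to Vishik \cite{V}; see \cite[Theorem 3.18]{BCD}.

\section{Preliminary bounds and proof of Theorem \ref{th:crit}}\label{s:crit}

In this section $T:=T^*<+\infty$. Constants may depend on the datum, on $T$ and on the
integrals which are assumed finite, but not on $t<T$. Conservation of energy gives
$\|u(t)\|_{L^2}\lesssim1$. With $\eta=\curl(\rho u)=\rho\o+u\cdot X$, we have
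\begin{gather}
D_tX=\d_Xu\,,\qquad D_t\o=\rho^{-2}X\cdot\nabla\Pi\,,\qquad D_t\eta=u\cdot\d_Xu\,,
\label{eq:tr}\\
-\div(\rho^{-1}\nabla\Pi)=\div(u\cdot\nabla u)={\rm tr}\big((\nabla u)^2\big)\,.\label{eq:P}
\end{gather}
By Theorem \ref{th:local}, we reach a contradiction as soon as $\Lambda$ is bounded on
$[0,T[\,$.

\subsection{H\"older bounds for the density, the velocity and the pressure}

\begin{prop}\label{p:hold}
If $\int_0^T(1+\|u\|_{L^\infty})\|\nabla\rho\|_{L^\infty}\dd t<+\infty$, then
\[
\sup_{t<T}\big(\|\o\|_{L^\infty}+\|\rho\|_{C^{1/3}}+\|u\|_{C^{1/3}}
+\|\nabla\Pi\|_{C^{1/3}}\big)<+\infty\,.
\]
\end{prop}

\begin{proof}
Since $\d_t\rho=-u\cdot\nabla\rho\in L^1([0,T];L^\infty)$, the functions $\rho(t)$, $t<T$,
form a relatively compact set of uniformly continuous functions. So they have a common
modulus of continuity.

Write $\o=\o_1+\o_2$, where $D_t\o_1=0$ and $\o_1(0)=\o(0)\in L^\infty$. The quantity
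$N:=\|\o_2\|_{L^2\cap L^6}$ is locally bounded on $[0,T[\,$, by \eqref{eq:tr}. Proposition
\ref{p:ell} and Lemma \ref{l:w} give
\[
\|\nabla\Pi\|_{L^2\cap L^6}\lesssim\|u\cdot\nabla u\|_{L^2\cap L^6}
\lesssim\|u\,\o\|_{L^2\cap L^6}\lesssim(1+\|u\|_{L^\infty})(1+N)\,.
\]
Hence $N(t)\lesssim\int_0^t\|\nabla\rho\|_{L^\infty}(1+\|u\|_{L^\infty})(1+N)$, and $N$ is
bounded by Gr\"onwall's lemma. Thus the left-hand side of \eqref{t:3} is bounded, and so is
$\|u\cdot\nabla u\|_{L^2}$.

Next, let $t\ge T/2$ and $d:=|x-y|\le(T/2)^3$. The distance $\zeta$ between the trajectories
which pass through $x$ and $y$ at time $t$ obeys $|\dot\zeta|\lesssim\zeta^{2/3}$. So
$\zeta\lesssim d$ on $I=[t-d^{1/3},t]$, and
\[
|\rho(t,x)-\rho(t,y)|\lesssim d\,\|\nabla\rho(t')\|_{L^\infty}\qquad\mbox{for all }t'\in I.
\]
Averaging over $t'\in I$, we get $|\rho(t,x)-\rho(t,y)|\lesssim d^{2/3}$. Thus $\rho$ is
bounded in $C^{2/3}$.

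The right-hand side of \eqref{eq:P} is bounded in $L^3(B(x,2))$, uniformly in $x$ and $t$.
By Proposition \ref{p:ell}, $\nabla\Pi$ is bounded in $C^{1/3}$. The equation for $\o$ then
shows that $\o$ is bounded.
\end{proof}

\subsection{Proof of \eqref{eq:c1}}\label{ss:c1}

Suppose that the integral in \eqref{eq:c1} is finite. By Proposition \ref{p:hold},
$\rho^{-2}\nabla\Pi$ is bounded in $C^{1/3}$.

In the subcritical case, fix $0<\beta<\min\{1/3,\,s-1-2/p\}$ and set
$\mc N:=e+\|\o\|_{C^\beta}+\|X\|_{C^\beta}$. By \eqref{t:2} we have
$\|\nabla u\|_{L^\infty}\lesssim\log\mc N$ and
$\|\d_Xu\|_{C^\beta}\lesssim(\|X\|_{L^\infty}+\|\nabla u\|_{L^\infty})\,\mc N$. Hence
\eqref{t:5} and \eqref{eq:tr} give
\[
\mc N(t)\lesssim1+\int_0^t\big(\|\nabla\rho\|_{L^\infty}+\log\mc N\big)\,\mc N\,.
\]
By Osgood's lemma $\mc N$ is bounded, and so is $\Lambda$.

In the critical case, \eqref{t:4} shows that
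$\rho^{-2}X\cdot\nabla\Pi\in L^1([0,T];B^0_{\infty,1})$. Then \eqref{t:6} and \eqref{t:1}
give $\Lambda'\lesssim1+\|\o\|_{B^0_{\infty,1}}\lesssim\Lambda$, and $\Lambda$ is bounded.
\qed

\subsection{Proof of \eqref{eq:c2}}

Suppose that the integral in \eqref{eq:c2} is finite, and let
$G(t):=1+\int_0^t\|\d_Xu\|_Y$. By Minkowski's inequality, $G\in L^2([0,T])$. Let
$M(t):=\sup_{[0,t]}\|u\|_{L^\infty}$. From \eqref{eq:tr} we get
$\|X\|_{L^\infty}\lesssim G$ and $\|\eta\|_{L^\infty}\lesssim1+MG$. So
$\|\o\|_{L^\infty}\lesssim1+MG$. As $M$ and $G$ are nondecreasing, \eqref{t:1} gives
$M^2\lesssim1+MG$, whence $M\lesssim G$. Therefore
\[
(1+\|u\|_{L^\infty})\,\|\nabla\rho\|_{L^\infty}\lesssim G^2\in L^1([0,T])\,.
\]
In the subcritical case this contradicts \eqref{eq:c1}.

In the critical case, Proposition \ref{p:hold} and \eqref{t:4} show that $u$ and $1/\rho$ are
uniformly bounded multipliers of $B^0_{\infty,1}$. By \eqref{t:6} and \eqref{eq:tr},
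$\|X\|_{B^0_{\infty,1}}+\|\eta\|_{B^0_{\infty,1}}\lesssim\Lambda G$. The same bound follows
for $\o=(\eta-u\cdot X)/\rho$. Hence $\Lambda'\lesssim G\Lambda$, and $\Lambda$ is bounded.
\qed

\section{The critical case: reduction to a scalar model}\label{s:layers}

We call a solution on $[0,T]$ \emph{admissible} if the following conditions hold:
\begin{itemize}
\item $\rho>0$ and $\rho-1,\,u,\,\nabla\Pi\in C([0,T];H^\infty)$;
\item $\rho$, $\Pi$, $u^2$ are even and $u^1$ is odd in $x_1$;
\item $\rho_0(0)=1$ and $\nabla\rho_0(0)=0$.
\end{itemize}
By Theorem \ref{th:local}, this regularity and symmetry persist as long as $\nabla u$ is
bounded. Let $x(t)$ be the trajectory issued from the origin. It stays on the symmetry axis,
and at the point $(t,x(t))$ we have
\[
\rho=1\,,\qquad\nabla\rho=0\,,\qquad
Du=B(t):={\rm diag}\big(-\dot V(t),\dot V(t)\big)\,,\qquad\nabla\Pi=g(t)\,e_2\,.
\]
This defines $g$ and $V$, with $V(0)=0$. We set
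\[
F_m:={\rm diag}(e^{-m},e^m)\,,\qquad b[V](t):=\int_0^tg\,e^V\,.
\]

\subsection{Adding one layer}

A \emph{profile} is a pair $\theta_0,\varpi_0\in C_c^\infty(\R^2\setminus\{0\})$, with
$\theta_0$ even and $\varpi_0$ odd in $y_1$. We associate with it
\begin{equation}\label{eq:lin}
\theta(t):=\theta_0\circ F_{-V(t)}\,,\quad
\varpi(t):=\big(\varpi_0+b[V](t)\,\d_1\theta_0\big)\circ F_{-V(t)}\,,\quad
w:=\nabla^\perp\Delta^{-1}\varpi\,.
\end{equation}
As $\varpi$ has compact support and mean zero, $|\nabla^jw|\le C_j(1+|y|)^{-2-j}$. Also
$\d_t\varpi+By\cdot\nabla\varpi=g\,\d_1\theta$. So, for some
$\nabla\pi\in C([0,T];H^\infty)$,
\[
\d_t\theta+By\cdot\nabla\theta=0\,,\qquad
\d_tw+By\cdot\nabla w+Bw+\nabla\pi=g\,\theta\,e_2\,.
\]

\begin{lemma}\label{l:layer}
Fix $T,M>0$ and a family of profiles which are supported in a common compact set and bounded
in every $C^j$. There are $\delta_0,C>0$, depending only on these data, with the following
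property. Take an admissible solution on $[0,T]$ for which $\rho$, $1/\rho$, $|\nabla\rho|$,
$|\nabla u|$ and $|\nabla\Pi|$ are at most $M$. Take a profile in the family and
$0<\delta\le\delta_0$. Then, for all sufficiently small $\ell>0$, the datum
\[
\big(\rho_0+\delta\ell\,\theta_0(\cdot/\ell)\,,\ u_0+\delta\ell\,w(0,\cdot/\ell)\big)
\]
generates an admissible solution $(\wt\rho,\wt u,\nabla\wt\Pi)$ on $[0,T]$. Writing
\begin{equation}\label{eq:resc}
(\wt\rho-\rho,\ \wt u-u,\ \nabla\wt\Pi-\nabla\Pi)\big(t,x(t)+\ell y\big)
=\ell\,(\Theta,W,\nabla q)(t,y)\,,
\end{equation}
we have
$\|(\Theta,W,\nabla q)-\delta(\theta,w,\nabla\pi)\|_{H^3}\le C\delta^2$ on $[0,T]$.
\end{lemma}

Only the threshold for $\ell$ depends on the higher norms of the solution. Below, $o(1)$
refers to $\ell\to0$, uniformly in $t$, with the solution and $\delta$ fixed.

\begin{proof}
Let $\rho^\ell$, $G^\ell$, $A^\ell$ be the values of $\rho$, $\nabla\rho$,
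$\rho^{-1}\nabla\Pi$ at $(t,x(t)+\ell y)$, and let
$u^\ell:=\ell^{-1}\big(u(t,x(t)+\ell y)-\dot x(t)\big)$. The functions
$\rho^\ell,G^\ell,A^\ell,Du^\ell$ are bounded in terms of $M$, and all their $y$-derivatives
are $O(\ell)$. They converge locally uniformly to $1,\,0,\,ge_2,\,B$ respectively. With
$R:=\rho^\ell+\ell\Theta$ and $\mc U:=u^\ell+W$, subtracting the two systems gives
$\div W=0$ and
\[
(\d_t+\mc U\cdot\nabla)\Theta=-W\cdot G^\ell\,,\qquad
(\d_t+\mc U\cdot\nabla)W+W\cdot\nabla u^\ell+R^{-1}\nabla q=R^{-1}\Theta A^\ell\,.
\]
Hence $(\Theta_1,W_1,q_1):=(\Theta,W,q)-\delta(\theta,w,\pi)$ solves
\[
(\d_t+\mc U\cdot\nabla)\Theta_1=h_1\,,\qquad
(\d_t+\mc U\cdot\nabla)W_1+R^{-1}\nabla q_1=h_2\,,\qquad(\Theta_1,W_1)_{|t=0}=0\,,
\]
where
\begin{align*}
h_1&=-W_1\cdot G^\ell-\delta\big[w\cdot G^\ell+(\mc U-By)\cdot\nabla\theta\big]\,,\\
h_2&=-W_1\cdot\nabla u^\ell+R^{-1}\Theta_1A^\ell
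-\delta\big[(\mc U-By)\cdot\nabla w+w\cdot\nabla(u^\ell-By)\\
&\hspace{5.2cm}+(ge_2-R^{-1}A^\ell)\theta+(R^{-1}-1)\nabla\pi\big]\,.
\end{align*}
Let $E:=\|(\Theta_1,W_1)\|_{H^3}$. We argue on the maximal interval on which $E\le\delta$.
There $\|(\Theta,W)\|_{H^3}\le C\delta$, and $R^{-1}-1/\rho^\ell=O(\ell)$ in $H^3$. The
terms $W\cdot\nabla\theta$ and $W\cdot\nabla w$ in the brackets are at most $C\delta$ in
$H^3$. The other terms in the brackets are $o(1)$ in $H^3$ by dominated convergence; here we
use $|u^\ell-By|\le C|y|$ and the decay of $w$. So
\[
\|h_1\|_{H^3}+\|h_2\|_{H^3}\le C(E+\delta^2)+o(1)\,.
\]
Next, $\div(R^{-1}\nabla q_1)=\div(h_2-W_1\cdot\nabla\mc U)$. The energy estimate bounds
$\|\nabla q_1\|_{L^2}$ by $C(\|h_2\|_{L^2}+E)$. Moreover,
\[
\Delta q_1=R\,\big(\div h_2-{\rm tr}(\nabla\mc U\,\nabla W_1)\big)
+R^{-1}\nabla R\cdot\nabla q_1\,,
\]
and the last term is at most $O(\ell)\|\nabla q_1\|_{H^2}$ in $H^2$. Thus
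$\|\nabla q_1\|_{H^3}\le C(\|h_2\|_{H^3}+E)$.

The field $\mc U$ is divergence-free, and
$\|\nabla u^\ell\|_{W^{2,\infty}}+\|W\|_{H^3}\le C$. The $H^3$ energy estimate for transport
equations therefore gives $E(t)\le C\int_0^t(E+\delta^2)+o(1)$. So $E\le C\delta^2$ for small
$\ell$. If $C\delta_0<1$, this improves the bound $E\le\delta$. In particular $\nabla\wt u$
stays bounded, and the solution exists up to time $T$.
\end{proof}

We record three consequences, valid for small $\ell$. The constants are those allowed in the
lemma, and may also depend on $\sigma$.

First, the new marked trajectory is $x(t)+\ell y(t)$, where $\dot y=\mc U(t,y)$ and $y(0)=0$.
So $|y(t)|\le C\delta$. Since $H^3\subset C^1$ and $w$ is smooth,
\begin{equation}\label{eq:step}
\big|\d_t\wt V-\d_tV-\delta\,\d_2w^2(t,0)\big|+|\wt g-g|\le C\delta^2\,.
\end{equation}

Second, let $f$ be one of $\nabla\rho$, $\nabla u$, $\o$, $\d_Xu$. By \eqref{eq:resc},
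$(\wt f-f)(t,x(t)+\ell y)=h(t,y)$, where $\|h\|_{H^2}\le C\delta$ and
$|h|\le C(|\nabla\Theta|+|\nabla W|)$. Hence $|h|\le C\delta^2$ outside a ball $|y|\le L$
which is independent of $\ell$. Inside this ball, $f=f(t,x(t))+o(1)$. Therefore
\begin{equation}\label{eq:sup}
\|\wt f(t)\|_{L^\infty}\le
\max\big\{\|f(t)\|_{L^\infty}\,,\ |f(t,x(t))|+C\delta\big\}+C\delta^2\,.
\end{equation}

Third, Bernstein's inequalities give
$\|\Delta_j(\wt f-f)\|_{L^\infty}\le C\delta\min\{2^j\ell,(2^j\ell)^{-1}\}$, while
$\|\Delta_jf\|_{L^\infty}=O(2^{-j})$. Splitting the sum at $2^j=\ell^{-1/2}$, we find
\begin{equation}\label{eq:bes}
\|\wt f(t)\|^\sigma_{B^0_{\infty,\sigma}}\le\|f(t)\|^\sigma_{B^0_{\infty,\sigma}}
+C\delta^\sigma\,.
\end{equation}

\subsection{Adding many layers}

Fix a non-zero $\Psi\in C_c^\infty(\{y_1y_2\neq0\})$ which is even in $y_1$, odd in $y_2$,
and of one sign in the first quadrant. By the Biot-Savart law, the vorticity
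$(\d_1\Psi)\circ F_{-m}$ generates a velocity $w$ with $\d_2w^2(0)=k(m)$, where
\[
k(m):=-\frac1\pi\int\frac{y_1y_2\,\d_1\Psi(y)}{(e^{-2m}y_1^2+e^{2m}y_2^2)^2}\dd y\,.
\]
Integrating first in $m$, we get
$\int k=-\frac1{4\pi}\int\Psi/(y_1^2y_2)\dd y\neq0$. We normalise $\Psi$ so that
\begin{equation}\label{eq:k}
\int_\R k=1\,,\qquad\mbox{and we note that}\qquad|k(m)|\le Ce^{-4|m|}\,.
\end{equation}

A \emph{control} is a function $a_z(m)$ on $[0,z_*]\times\R$ which is compactly supported,
smooth in $m$ and piecewise smooth in $z$. It defines two families of profiles:
\begin{align*}
&\mbox{\emph{density type}:}&&\theta_0=\int a_z(m)\,e^m\,\Psi\circ F_m\dd m\,,&&\varpi_0=0\,;\\
&\mbox{\emph{vorticity type}:}&&\theta_0=0\,,&&
\varpi_0=\int a_z(m)\,(\d_1\Psi)\circ F_m\dd m\,.
\end{align*}
By \eqref{eq:lin}, $\d_2w^2(t,0)$ equals $b[V](t)\,(a_z*k)(V(t))$ for the first type, and
$(a_z*k)(V(t))$ for the second. This leads to the \emph{model equations}
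\begin{equation}\label{eq:model}
\d_z\d_tV=b[V]\,(a_z*k)(V)\,,\qquad\mbox{respectively}\qquad\d_z\d_tV=(a_z*k)(V)\,,
\end{equation}
with $V(z,0)=0$ and $g$ fixed. These are ordinary differential equations in $z$, with values
in $C^1([0,T])$. Their right-hand sides are Lipschitz on bounded sets of
$(V,g)\in C^1\times C^0$. The \emph{cost} of the control is
\[
c(a):=\iint|a_z(m)|\,e^{m+2|m|}\dd m\dd z\,.
\]

\begin{prop}\label{p:real}
Take an admissible solution on $[0,T]$, with associated pair $(V^0,g)$, and a control of
either type. Assume that the solution of \eqref{eq:model} with $V(0,\cdot)=V^0$ exists for
$0\le z\le z_*$. Then, for every $\mu>0$, there is an admissible solution
$(\wt\rho,\wt u,\nabla\wt\Pi)$ on $[0,T]$ such that:
\begin{enumerate}
\item[(i)] $\|\wt V-V(z_*,\cdot)\|_{C^1}+\|\wt g-g\|_{L^\infty}\le\mu$;
\item[(ii)] $\|(\wt\rho-\rho,\wt u-u)(t)\|_{L^2\cap L^\infty}\le\mu$ for all $t$;
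\item[(iii)] $\|\wt f(t)\|_{\mc Z}\le\|f(t)\|_{\mc Z}+\mu$ for all $t$ and
$f=\nabla\rho,\ \o,\ \d_Xu$;
\item[(iv)] for the vorticity type, $\wt\rho_0=\rho_0$; for the density type,
$\wt u_0=u_0$ and $\|\wt\rho_0-\rho_0\|_{B^2_{2,1}}\le C_0\,c(a)+\mu$, where $C_0$ depends
only on $\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
A reparametrisation of $z$ makes the control smooth, with $z_*=1$, without changing the cost
or the final path. Choose $M$ much larger than $1+\sup_z\|V(z,\cdot)\|_{C^1}$ and than the
bounds of the given solution which appear in Lemma \ref{l:layer}.

Let $\delta=1/N$. For $j=0,\dots,N-1$ we apply Lemma \ref{l:layer}, with the profile at
$z=j\delta$. At each step we take $\ell$ so small that \eqref{eq:step}--\eqref{eq:bes} hold
and that the differences \eqref{eq:resc} are at most $\delta^2$ in $L^2\cap L^\infty$.

As long as the bounds by $M$ hold, \eqref{eq:step} says that the successive paths $V_j$
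follow the explicit Euler scheme for \eqref{eq:model}, with local error $O(\delta^2)$. So
$\|V_j-V(j\delta,\cdot)\|_{C^1}\le C\delta$ for large $N$. Iterating \eqref{eq:sup}, we see
that $\|\nabla u_j\|_{L^\infty}$ exceeds
$\max\{\|\nabla u\|_{L^\infty},\ \sup_{z,t}\sqrt2\,|\d_tV|\}$ by at most $C\delta$. Since
$\nabla\rho$, $\o$ and $\d_Xu$ vanish on the marked trajectory, their $L^\infty$ norms grow by
at most $C\delta$ in total. The constant $C$ does not depend on $N$. Hence, for large $N$,
the bounds by $M$ persist through all the $N$ steps.

This gives (i) and (ii). Property (iii) follows as well, because in \eqref{eq:bes} the total
increment is $CN\delta^\sigma\to0$. For (iv), note that
$\|\ell\,\theta_0(\cdot/\ell)\|_{B^2_{2,1}}\lesssim\|\theta_0\|_{\dot B^2_{2,1}}+o(1)$, and
that
\[
\|\Psi\circ F_m\|_{\dot B^2_{2,1}}\lesssim
\|\nabla(\Psi\circ F_m)\|_{L^2}^{1/2}\,\|\nabla^3(\Psi\circ F_m)\|_{L^2}^{1/2}
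\lesssim e^{2|m|}\,.
\]
Summing over $j$ produces a Riemann sum for $c(a)$.
\end{proof}

\section{The critical case: proof of Theorem \ref{th:ex}}\label{s:model}

\subsection{Building an excursion}

We first study the equation which \eqref{eq:model} approaches when $V$ is large:
\begin{equation}\label{eq:lim}
\d_z\d_\xi v=\vphi_z(v)\,,\qquad v(0,\cdot)=v^0\,,\qquad v(z,-1)=v^0(-1)\,,\qquad
\xi\in[-1,1]\,.
\end{equation}
Here $\vphi$ is a control. The equation has the form
$\d_zv=\int_{-1}^\xi\vphi_z(v)$, so it is globally solvable. Its solution on $[-1,\xi]$
depends only on the values of $v^0$ on $[-1,\xi]$.

Let $H$ be the convolution of $|\cdot|$ with an even smooth probability density, supported in
$[-\frac18,\frac18]$ and equal to a positive constant near $0$. Then $H$ is even and convex,
$0<H(0)\le\frac18$, and $H(\zeta)=|\zeta|$ for $|\zeta|\ge\frac18$. Since $H'>0$ on
$]0,+\infty[$ and $H''$ is constant near $0$, there is a smooth function $\psi$, supported in
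$[0,\frac18]$, such that
\begin{equation}\label{eq:H}
H''=\psi(H)\,.
\end{equation}

In the next lemma and its proof, the constants in $O(\cdot)$ do not depend on $\kappa$.

\begin{lemma}\label{l:exc}
For every small $\kappa>0$ there is a control $\vphi$, supported in $-19\le v\le6$, with the
following property. If $\|v^0-(6-\xi)\|_{C^1}\le\kappa$, there are $\xi_1<\xi_*<1$, with
$\xi_1=1-O(\kappa)$, such that the solution of \eqref{eq:lim} and its final value
$\bar v:=v(z_*,\cdot)$ satisfy:
\begin{enumerate}
\item[(a)] for all $z$ and all $\xi\le\xi_*$, we have $v(z,\xi)\le22.1$, and
\[
\max_{[-1,\xi]}v(z,\cdot)\le19.1\qquad\mbox{or}\qquad
v(z,\xi)\ge\max\supp\vphi_z+\tfrac54\,;
\]
\item[(b)] $\bar v\le10+O(\kappa)$ on $[-1,\frac12]$, and $\bar v=24\xi-2+O(\kappa)$ on
$[\frac12,\xi_1]$;
\item[(c)] $\bar v'=-\kappa^{-2}+O(1)$ on $[\xi_1,\xi_*]$, and $\bar v(\xi_*)=5+O(\kappa)$.
\end{enumerate}
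\end{lemma}

\begin{proof}
Let $\chi_c$ be smooth, with values in $[0,1]$, supported in $[-19,c]$, and equal to $1$ on
$[-18.5,c-\kappa^4]$. The control has three phases.

\medskip\noindent\emph{Phase 1: a fast final descent.}
For $0\le z\le1$, take $\vphi_z=-\kappa^{-2}\chi_c$, with $c=5+4\kappa$. Define $\xi_0$ and
$\xi_1$ by $v^0(\xi_0)=c$ and $v^0(\xi_1)=c-\kappa^4$. Then $3\kappa\le1-\xi_0\le5\kappa$ and
$\xi_1-\xi_0\le2\kappa^4$. The path does not change on $[-1,\xi_0]$. Everywhere, $v$ and
$\d_\xi v$ are nonincreasing in $z$, and $\d_\xi v\ge\d_\xi v^0-\kappa^{-2}$. So
$v(1,\xi_1)=c+O(\kappa^2)$.

If $\xi\ge\xi_1$ and $v(1,\xi)\ge-12$, then $-12\le v(z,\xi)\le c-\kappa^4$ for all
$z\le1$. Hence $\d_\xi v(1,\xi)=\d_\xi v^0(\xi)-\kappa^{-2}$ at such points. It follows that
$v(1,\cdot)$ reaches the value $-12$ at some $\xi_*\le\xi_1+18\kappa^2<1$.

In the next two phases, $\vphi$ and the length of the $z$-interval are $O(1)$. So these phases
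change $\d_\xi v$ by $O(1)$. This proves the first claim in (c). It also shows that, for
$z\ge1$ and $\xi\in[\xi_0,\xi_*]$,
\begin{equation}\label{eq:J}
v(z,\xi)=v(z,\xi_0)+J(\xi)+O(\kappa^2)\,,\qquad J(\xi):=v(1,\xi)-v(1,\xi_0)\,.
\end{equation}
The function $J$ decreases from $0$ to $-17+O(\kappa)$, and $J(\xi_1)=O(\kappa^2)$. It remains
to follow the path on $[-1,\xi_0]$.

\medskip\noindent\emph{Phase 2: a dive.}
For $1\le z\le2$, take $\vphi_z=-23\chi_6$. The path $v^0$ crosses the level $6$ at a point
$\xi_2=O(\kappa)$, and nothing changes before $\xi_2$. On $[\xi_2,\xi_0]$ we have
$v^0\ge v\ge v^0-23(\xi-\xi_2)\ge-18-O(\kappa)$. Hence $\chi_6(v)=1$ on
$[\xi_2+2\kappa^4,\xi_0]$, and
\[
v(2,\xi)=\min\{6-\xi,\ 6-24\xi\}+O(\kappa)\qquad\mbox{on }[-1,\xi_0]\,.
\]

\medskip\noindent\emph{Phase 3: a rebound.}
Let $\nu$ increase at unit speed in $z$, from $-18-\frac18$ to $2$, and take
$\vphi_z(v)=24\,\psi(v-\nu)$. By \eqref{eq:H}, an exact solution of the differential equation
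in \eqref{eq:lim} is
\[
v^\sharp(\nu,\xi):=6-\xi\quad\mbox{for }\xi\le0\,,\qquad
v^\sharp(\nu,\xi):=\nu+H(24\xi-6+\nu)\quad\mbox{for }\xi\ge0\,.
\]
At the initial value of $\nu$, it equals $\min\{6-\xi,6-24\xi\}$. The Lipschitz constant of
$\psi$ does not depend on $\kappa$. So Gr\"onwall's lemma, applied to the integral form of
\eqref{eq:lim}, gives $v=v^\sharp+O(\kappa)$ on $[-1,\xi_0]$ throughout this phase. Taking
$\nu=2$ and using \eqref{eq:J}, we obtain (b) and the second claim in (c).

\medskip
It remains to check (a). In Phases 1 and 2 we have $v\le7+O(\kappa)$. In Phase 3,
$v^\sharp$ is convex on $[0,1]$, and its maximum over $[-1,1]$ is $\max\{7,18+2\nu\}$. This
gives $v\le22.1$. It also gives the first alternative whenever $\nu\le\frac12$.

Let $\nu\ge\frac12$, and suppose that the first alternative fails at $\xi$. If $\xi\le\xi_0$,
then $\xi$ lies on the increasing branch of $v^\sharp$, and $v(z,\xi)\ge19$. If
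$\xi\ge\xi_0$, then \eqref{eq:J} gives $v(z,\xi)\ge1+2\nu-O(\kappa)$. In both cases
$v(z,\xi)\ge\nu+\frac18+\frac54$, which is the second alternative.
\end{proof}

\subsection{The iteration}

From now on $\kappa$ is a fixed small number and $T\le1$.

\begin{defin}\label{d:ready}
Let $0<t_-<t_+\le T$, and put $\tau:=(t_+-t_-)/2$ and $t(\xi):=t_-+\tau(1+\xi)$. The pair
$(V,g)$ is \emph{$K$-ready} with \emph{window} $[t_-,t_+]$ if:
\begin{itemize}
\item[(R1)] $\tau>e^{-\sqrt K}$, and $\frac12<g<2$ on $[0,t_+]$;
\item[(R2)] $\big\|K^{-1}V(t(\xi))-(6-\xi)\big\|_{C^1([-1,1])}<\kappa$;
\item[(R3)] $e^{20K}<b[V](t_-)<e^{21K}$;
\item[(R4)] for each $t\le t_-$, either $V(t)>6.5\,K$ or $b[V](t)<e^{-K/2}\,b[V](t_-)$.
\end{itemize}
\end{defin}

For a fixed window, these conditions are open in $C^1\times C^0$.

\begin{prop}\label{p:iter}
There is $K_*$ with the following property. Let $K\ge K_*$, and let $(V^0,g)$ be $K$-ready
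with window $[t_-,t_+]$. Then there are a control of density type, with
$c(a)\le e^{-K/2}$, and an interval $[t_-',t_+']\subset[t_-,t_+]$ such that
\eqref{eq:model} is solvable for $(z,t)\in[0,z_*]\times[0,t_+']$, and
$(V(z_*,\cdot),g)$ is $\frac{21}{20}K$-ready with window $[t_-',t_+']$.
\end{prop}

\begin{proof}
Here $o(1)$ refers to $K\to+\infty$, uniformly over all $K$-ready pairs. Let $\vphi$ be given
by Lemma \ref{l:exc}, let $b_0:=b[V^0](t_-)$, and set
\[
a_z(m):=\frac{K}{\tau b_0}\,\vphi_z\Big(\frac mK\Big)\,.
\]
On the support of $a_z$ we have $m+2|m|\le19K$. So (R1) and (R3) give
$c(a)\le CK^2e^{\sqrt K-K}\le e^{-K/2}$.

Let $\Phi_z:=\vphi_z*\big(Kk(K\cdot)\big)$. The model equation reads
\[
\d_z\d_tV=\frac K\tau\,\frac{b[V]}{b_0}\,\Phi_z\Big(\frac VK\Big)\,.
\]
By \eqref{eq:k} we have $\|\Phi_z-\vphi_z\|_{L^\infty}\le C/K$, and
\begin{equation}\label{eq:tail}
|\Phi_z(v)|\le Ce^{-4Kd}\qquad\mbox{if }\ v\ge\max\supp\vphi_z+d\,,\quad d\ge0\,.
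\end{equation}

\emph{Before the window.} As long as $|V-V^0|\le1$ on $[0,t_-]$, we have
$b[V]\le e\,b[V^0]$ there. By (R4) and \eqref{eq:tail},
$|\d_z\d_tV|\le CKe^{\sqrt K-K/2}$. A continuity argument in $z$ shows that the solution
exists on $[0,z_*]\times[0,t_-]$, with $V-V^0=o(1)$. In particular,
$b[V](t_-)=b_0(1+o(1))$.

\emph{In the window.} Let $v^K(z,\xi):=K^{-1}V(z,t(\xi))$. Let $v$ solve \eqref{eq:lim} with
datum $v^K(0,\cdot)$, and let $\xi_1,\xi_*$ be as in Lemma \ref{l:exc}. Then
$\d_z\d_\xi v^K=b_0^{-1}b[V]\,\Phi_z(v^K)$, and (R3) gives
\[
b_0^{-1}\,b[V](t(\xi))=1+o(1)
+O\Big(\exp\big(K\max_{[-1,\xi]}v^K(z,\cdot)-20K\big)\Big)\,.
\]
Suppose that $|v^K-v|\le\frac1{10}$ on $[-1,\xi_*]$, and apply Lemma \ref{l:exc}(a). In the
first alternative, $b_0^{-1}b[V]=1+o(1)$. In the second, $\vphi_z(v^K)=0$, and
\eqref{eq:tail} gives $|b_0^{-1}b[V]\,\Phi_z(v^K)|\le Ce^{2.2K-4K}$. So, in both cases,
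\[
\d_z\d_\xi v^K=\vphi_z(v^K)+o(1)\,.
\]
Also $v^K(z,-1)=v(z,-1)+o(1)$. By Gr\"onwall's lemma and continuity in $z$, the solution
exists up to $z_*$ on $[-1,\xi_*]$, and $v^K-v=o(1)$ in $C^1([-1,\xi_*])$. Hence
$\bar v^K:=v^K(z_*,\cdot)$ also satisfies (b) and (c) of Lemma \ref{l:exc}.

\emph{The new window.} Let $K':=1.05\,K$. Define $\xi_\pm\in\,]\xi_1,\xi_*[$ by
$\bar v^K(\xi_-)=7.35$ and $\bar v^K(\xi_+)=5.25$, and put $t'_\pm:=t(\xi_\pm)$. On the new
window, the rescaled path goes from $7$ to $5$. By (c), its slope is $-1+O(\kappa^2)$, which
gives (R2). Also $\tau'\ge\kappa^2\tau>e^{-\sqrt{K'}}$, which gives (R1).

By (b) and (c), $\bar v^K\le22.01$, and $\bar v^K\ge21.9$ on a subinterval of
$[\frac12,\xi_1]$ of length $1/500$. Therefore
\[
e^{20K'}<e^{21.8K}\le b[V](t_-')<e^{22.05K}=e^{21K'}\,,
\]
which is (R3). For $t\le t(\frac12)$ we have
$b[V](t)\le3e^{21K}<e^{-K'/2}\,b[V](t_-')$. For $t(\frac12)\le t\le t_-'$ we have
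$V\ge7.35\,K>6.5\,K'$. This proves (R4).
\end{proof}

The next lemma starts the iteration.

\begin{lemma}\label{l:init}
Let $V^0\in C^1([0,T])$ with $V^0(0)=0$, and let $\frac12<g<2$. For every large $K$ there is a
control of vorticity type for which $(V(z_*,\cdot),g)$ is $K$-ready.
\end{lemma}

\begin{proof}
Put $\xi=t/T\in[0,1]$, $v^K=V/K$ and $a_z(m)=KT^{-1}\vphi_z(m/K)$. Then
$\d_z\d_\xi v^K=\Phi_z(v^K)$, with $\Phi_z$ as above. As $K\to+\infty$, $v^K$ converges in
$C^1$ to the solution of $\d_z\d_\xi v=\vphi_z(v)$ which vanishes at $z=0$ and at $\xi=0$.

For $z\le1$, take a fixed $\vphi_z$ equal to $36$ on $[-1,37]$. This yields $v(1,\xi)=36\xi$.
Then let $\nu$ decrease at unit speed from $37$ to $20.5$, and take
$\vphi_z(v)=-36\,\psi(\nu-v)$. By \eqref{eq:H}, the solution is $v=\nu-H(36\xi-\nu)$.

The final path rises from $0$ to a maximum in $[20.375,20.5]$ and then descends. It goes
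linearly from $7$ to $5$ on $[\frac{17}{18},1]$. So (R1)--(R4) hold for large $K$, with window
$[\frac{17}{18}T,T]$.
\end{proof}

\subsection{End of the argument}

\paragraph{The first solution.}
Take $\rho\equiv1$ and $u_0=\nabla^\perp\phi$, where $\phi\in C_c^\infty$ is odd in $x_1$.
After a dilation of one variable, we may assume that
$I:=\int(|u_0^1|^2-|u_0^2|^2)\neq0$. At time $0$,
\[
\Pi(0,x_2)=-\frac{I}{2\pi x_2^2}+O(|x_2|^{-3})\qquad\mbox{as }|x_2|\to+\infty\,,
\]
so $\d_2\Pi\neq0$ at some point of the axis. We translate this point to the origin, reflect
$x_2$ if necessary, and multiply $u_0$ by a constant, so that $g(0)=1$. This gives an
admissible solution with $\frac12<g<2$ on some interval $[0,T]$, $T\le1$.

By Lemma \ref{l:init} and Proposition \ref{p:real}, there is an admissible solution
$(\rho^{(0)},u^{(0)})$ which is $K_0$-ready and has $\rho^{(0)}\equiv1$. Here $K_0\ge K_*$ is
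as large as we wish. From now on, $u_0$ denotes its initial velocity.

\paragraph{The sequence.}
Let $K_n:=(21/20)^nK_0$. We apply Propositions \ref{p:iter} and \ref{p:real} alternately, with
tolerances $\mu_n$ small enough to preserve readiness. This yields admissible solutions
$(\rho^{(n)},u^{(n)})$ on $[0,t_+^n]$ which are $K_n$-ready, with nested windows
$[t_-^n,t_+^n]$. They all have initial velocity $u_0$. Let $T_\infty:=\lim t_+^n>0$.

Since $t_-^n\le T_\infty$, condition (R2) gives
\[
\mc L(u^{(n)}):=\int_0^{T_\infty}\|\nabla u^{(n)}\|_{L^\infty}\dd t\ \ge\ 6K_n\,.
\]
The functional $\mc L$ is lower semicontinuous on $C([0,T_\infty];L^2)$. So $\mc L>K_n$ on a
closed ball of some radius $r_n>0$ centred at $u^{(n)}$. We require in addition that
$\mu_n\le2^{-n-2}\min\{\veps,r_0,\dots,r_n\}$. By Proposition \ref{p:real}(ii), $u^{(n)}$
converges in $C([0,T_\infty];L^2)$ to a limit $\bar u$ which lies in all these balls. Hence
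$\mc L(\bar u)=+\infty$.

By Proposition \ref{p:real}(iv), the initial densities converge in $1+B^2_{2,1}$ to some
$\rho_0$, with
\[
\|\rho_0-1\|_{B^2_{2,1}}\le\sum_n\big(C_0e^{-K_n/2}+\mu_n\big)\le\veps
\]
if $K_0$ is large. We may assume $\veps<1$, so that $\frac12\le\rho^{(n)}\le\frac32$ by (ii).
By (ii) and (iii), on $[0,T_\infty]$ we have
\begin{equation}\label{eq:unif}
\|\nabla\rho^{(n)}\|_{\mc Z}+\|\d_{X^{(n)}}u^{(n)}\|_{\mc Z}\le\veps\,,\qquad
\|u^{(n)}\|_{L^\infty}+\|\o^{(n)}\|_{\mc Z}\le C\,,
\end{equation}
uniformly in $n$.

\paragraph{The limit.}
Let $p\in[2,+\infty]$. Since $B^1_{2,1}\subset B^{2/p}_{p,1}$, the datum $(\rho_0,u_0)$
satisfies {\bf(A2)}--{\bf(A3)} with critical indices. Let $(\rho,u,\nabla\Pi)$ be the
corresponding maximal solution, defined on $[0,T^*[\,$. The differences
$\varrho=\rho^{(n)}-\rho$ and $U=u^{(n)}-u$ solve
\begin{align*}
(\d_t+u^{(n)}\cdot\nabla)\varrho&=-U\cdot\nabla\rho\,,\\
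\rho^{(n)}(\d_t+u^{(n)}\cdot\nabla)U+\nabla(\Pi^{(n)}-\Pi)
&=-\rho^{(n)}U\cdot\nabla u+\varrho\,\rho^{-1}\nabla\Pi\,.
\end{align*}
Fix $t<T^*$ with $t\le T_\infty$. On $[0,t]$ the functions $\nabla\rho$, $\nabla u$ and
$\nabla\Pi$ are bounded. The $L^2$ energy estimate thus gives
\[
\|(\varrho,U)(t)\|_{L^2}\le C_t\,\|\rho^{(n)}(0)-\rho_0\|_{L^2}\longrightarrow0\,.
\]
So $u=\bar u$ at all such times. If $T^*>T_\infty$, then $\mc L(\bar u)$ would be finite,
which is false. Hence $T^*\le T_\infty<+\infty$.

Finally, fix $t<T^*$. Then $X^{(n)}(t)\rightharpoonup X(t)$ weakly-$*$ in $L^\infty$, and
$u^{(n)}(t)\to u(t)$ in $L^2$. Therefore
$\d_{X^{(n)}}u^{(n)}=\sum_j\d_j\big(X^{(n)}_j\,u^{(n)}\big)$ converges to $\d_Xu$ in $\mc S'$.
The norms in \eqref{eq:unif} are lower semicontinuous under this convergence, so
\eqref{eq:unif} holds for $(\rho,u)$ on $[0,T^*[\,$. Theorem \ref{th:ex} is proved. \qed

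\end{document}
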